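# Open-orbit formulas for Rankin–Selberg integrals of arbitrary induced representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu, Su and Sun showed that the Rankin–Selberg integral of two principal series of GL(n)×GL(n) or GL(n)×GL(n−1) equals an integral over an open orbit, up to a product of gamma factors indexed by a staircase. We extend this identity to representations induced from arbitrary generic representations of arbitrary Levi subgroups, to GL(n)×GL(m) for all m ≤ n, and to every Young diagram in the staircase that is compatible with the Levi subgroups. The result holds over every local field, with an explicit constant.

## 1. Results

### 1.1. Previous work

Consider principal series of GL(n) and GL(m) over a local field, induced from characters $\nu_i$ and $\nu'_j$, with $m=n$ or $n-1$. Li, Liu, Su and Sun [LLSS, Theorem 1.6] proved that an integral of the inducing sections over an open orbit equals the Rankin–Selberg integral times
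$$\pm\prod_{i+j\le n}\gamma(s,\nu_i\nu'_j,\psi).$$
Their proof uses the Godement sections of [J1] and the recurrences of [IM]. The identity is a key input for archimedean period relations; see [JLS1].

The case $m=1$ is treated in [LSS]. Over $\mathbb R$, with $m=n-1$, Ditlevsen and Frahm [DF] found the optimal holomorphic normalization of the open-orbit integral. Analogues have been proved for the Jacquet–Shalika integrals [JLST] and the Bump–Friedberg integrals [JLS2].

All these comparisons concern representations induced from characters. The theorem below goes further in three ways that, to my knowledge, are new.

1. The inducing representations are arbitrary irreducible generic representations, including supercuspidal ones.
2. All ranks $m\le n$ are allowed.
3. The staircase may be replaced by any compatible subdiagram. For principal series with $m=n$ this gives a Catalan number of integrals, whose two extremes are the Rankin–Selberg integral and the integral of [LLSS].

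### 1.2. Notation

Let $F$ be a local field and $\psi$ a nontrivial additive character. Give $F$ the self-dual measure, and put $\hat\phi(\xi)=\int\phi(x)\psi(x\cdot\xi)\,dx$. Write $G_n=\mathrm{GL}_n(F)$, $|g|=|\det g|_F$ and $dg=|g|^{-n}\prod dg_{ij}$. Unipotent groups carry the product measure in their matrix entries.

Let $N_n$ be the upper unipotent group and $\psi_n(u)=\psi(\sum u_{k,k+1})$. Let $e_k$ be the standard row vectors, $w_n$ the antidiagonal permutation matrix, and $P_n=\{g:e_ng=e_n\}$. Archimedean representations are Casselman–Wallach representations.

Fix irreducible generic representations $\sigma_i$ of $G_{a_i}$ ($1\le i\le r$) and $\tau_j$ of $G_{b_j}$ ($1\le j\le r'$), with $n=\sum a_i\ge m=\sum b_j\ge1$. For complex twists $z_i,z'_j$ put
$$\pi=\sigma_1|\cdot|^{z_1}\times\dots\times\sigma_r|\cdot|^{z_r},\qquad \pi'=\tau_1|\cdot|^{z'_1}\times\dots\times\tau_{r'}|\cdot|^{z'_{r'}}.$$
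Here $\times$ is normalized induction from block lower triangular subgroups.

Realize $\sigma_i$ in its $\psi$-Whittaker model and $\tau_j$ in its $\bar\psi$-Whittaker model. Evaluation at the identity of the Levi subgroup makes $f\in\pi$ and $f'\in\pi'$ scalar functions. Let $U,U'$ be the block upper unipotent groups. The Jacquet integrals are
$$W_f(g)=\int_Uf(ug)\bar\psi_n(u)\,du,\qquad W_{f'}(g)=\int_{U'}f'(ug)\psi_m(u)\,du.$$

For $m=n$ and $\phi\in\mathcal S(F^n)$, the Rankin–Selberg integral of [JPSS] is
$$Z(s,f,f',\phi)=\int_{N_n\backslash G_n}W_f(g)W_{f'}(g)\phi(e_ng)|g|^s\,dg.$$
For $m<n$ and $0\le l<n-m$ it is
$$Z_l(s,f,f')=\int_{N_m\backslash G_m}\int_{F^{l\times m}}W_f\begin{pmatrix}h&&\\x&1_l&\\&&1_{n-m-l}\end{pmatrix}W_{f'}(h)|h|^{s-\frac{n-m}2}\,dx\,dh.$$

### 1.3. Integrals attached to forests

A *forest* $T$ on $n$ vertices is a well-formed word in $n$ opening and $n$ closing brackets. Its vertices are the matched pairs, numbered in the order of their closing brackets. The *ancestors* of $k$ are the pairs enclosing it, and the innermost one is its *parent* $p(k)$. A vertex without a parent is a *root*. Two distinct vertices are *siblings* if they have the same parent or are both roots.

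Let $V_T\subset N_n$ be the group of $v$ such that, for $k\ne k'$, $v_{kk'}=0$ unless $k'$ is an ancestor of $k$. Put
$$\psi_T(v)=\psi\Big(\sum_{k\text{ not a root}}v_{k,p(k)}\Big),\qquad \eta_T=\sum_{k\text{ a root}}e_k.$$
Let $T^*$ be the mirror image of $T$, and let $k^*$ be the number of the vertex $k$ in $T^*$. Let $w_T$ be the permutation matrix for which row $k^*$ of $w_Tg$ is row $k$ of $g$. It conjugates $(V_T,\psi_T)$ to $(V_{T^*},\psi_{T^*})$, and $\eta_{T^*}w_T=\eta_T$.

Count closing brackets from the left and opening brackets from the right. Set
$$\lambda(T)=\{(i,j):\text{closing bracket }i\text{ is to the left of opening bracket }j\}.$$
This is the usual bijection from forests to Young diagrams inside the staircase $\{i+j\le n\}$. The *chain* $((\cdots))$ has empty diagram, and $()()\cdots()$ has the full staircase.

Divide $\{1,\dots,n\}$ into consecutive blocks $I_i$ of lengths $a_i$. Divide $\{1,\dots,m\}$ into consecutive blocks $J_j$ of lengths $b_j$. Call $T$ *admissible* if $\lambda(T)$ is a union of rectangles $I_i\times J_j$. If $m<n$, also put $J_{r'+1}=\{m+1,\dots,n\}$.

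For admissible $T$, the closing brackets in each $I_i$ are adjacent, and so are the opening brackets in each $J_j$. In particular, $p(k)=k+1$ when $k,k+1\in I_i$. Therefore
$$W_f^T(g)=\int_{V_T\cap U}f(vg)\bar\psi_T(v)\,dv$$
is left $(V_T,\psi_T)$-equivariant. For $f'$ we use the same notation, with $U'$ and the conjugate character.

For $m=n$ define
$$\Lambda_T(s,f,f',\phi)=\int_{V_T\backslash G_n}W_f^T(g)\,W_{f'}^{T^*}(w_Tg)\,\phi(\eta_Tg)\,|g|^s\,dg.$$

For $m<n$, the vertices $m+1,\dots,n$ of $T^*$ form a chain. Deleting them leaves a forest $S$ on $m$ vertices. Suppose that $0\le l<n-m$ and
$$\lambda(T)\subset\{i+j\le m+l+1\}.\tag{1}$$
This is automatic for $l=n-m-1$. Let $\zeta_l\in F^m$ be the sum of the $e_k$ over the siblings $k$ of $m+l+1$ in $T^*$. For $x\in F^{l\times m}$ put $g_l(h,x)=\begin{pmatrix}h&0\\Y&1_{n-m}\end{pmatrix}$, where $Y$ has rows $x_1,\dots,x_l,-\zeta_lh,0,\dots,0$. Define
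$$\Lambda_{T,l}(s,f,f')=\int_{V_S\backslash G_m}\int_{F^{l\times m}}W_f^T\big(w_T^{-1}g_l(h,x)\big)\,W_{f'}^S(h)\,|h|^{s-\frac{n-m}2}\,dx\,dh.$$
When $T$ is the chain, these integrals are $Z$ and $Z_l$.

### 1.4. The theorem

Give the closing brackets in $I_i$ the weight $\operatorname{Re}(s+z_i)$, and the opening brackets in $J_j$ the weight $-\operatorname{Re}z'_j$. A *cut* $c$ is a position between two adjacent brackets. We use the following terms.

- The *gap* $\delta_c$ is the weight just to the right of $c$ minus the weight just to its left.
- The *height* $\operatorname{ht}(c)$ is the number of pairs enclosing $c$.
- The cut is *proper* if its two brackets belong to different blocks. Other cuts have gap zero.
- A *valley* is a cut of the form $)($.

Let $\mathcal D_T(C)$ be the set of $(s,z,z')$ satisfying
$$\delta_c>C\quad(c\text{ proper}),\qquad \delta_v>C+n^2\!\!\sum_{\operatorname{ht}(c)>\operatorname{ht}(v)}\!\!\delta_c\quad(v\text{ a valley}).\tag{2}$$
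If $m<n$, we require (2) for some value of an auxiliary twist $z'_{r'+1}$. The set is open and convex. It is nonempty because the proper gaps are independent, and the valley gaps can be chosen last, in order of decreasing height.

**Theorem.** *Let $T$ be admissible, and put*
$$\Gamma_T=\prod_{I_i\times J_j\subset\lambda(T)}\omega_{\tau_j}(-1)^{a_i}\,\gamma(s+z_i+z'_j,\sigma_i\times\tau_j,\psi),$$
*where $\omega$ denotes the central character. There is $C>0$ such that the following holds on $\mathcal D_T(C)$, for all $f,f',\phi$.*

*(a) If $m=n$, the integrals defining $\Lambda_T$ converge absolutely, and*
$$\Lambda_T(s,f,f',\phi)=\Gamma_T\,Z(s,f,f',\phi).$$

*(b) If $m<n$ and (1) holds, the integrals defining $\Lambda_{T,l}$ converge absolutely, and*
$$\Lambda_{T,l}(s,f,f')=\Gamma_T\,Z_l(s,f,f').$$

*The right sides are understood by meromorphic continuation. In particular, the left sides continue meromorphically to all parameters.*

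Taking $T$ to be a row of chains of lengths $a_1,\dots,a_r$ gives a formula with no Jacquet integral on the left.

**Corollary.** *Let $r'=r$ and $b_j=a_{r+1-j}$. Put $M=G_{a_1}\times\dots\times G_{a_r}$ and $\eta=e_{a_1}+e_{a_1+a_2}+\dots+e_n$. Let $w$ reverse the order of the $r$ blocks of rows. Then, on $\mathcal D_T(C)$,*
$$\int_{(N_n\cap M)\backslash G_n}f(g)f'(wg)\phi(\eta g)|g|^s\,dg=\prod_{i+j\le r}\omega_{\tau_j}(-1)^{a_i}\gamma(s+z_i+z'_j,\sigma_i\times\tau_j,\psi)\cdot Z(s,f,f',\phi).$$

When all factors are characters, $\lambda(T)$ is the full staircase and $m\ge n-1$, the theorem is the identity of [LLSS] with a different base point. Their region of convergence is convex and contains $\mathcal D_T(C)$ for large $C$, so the identity extends to it by analytic continuation. We do not claim that (2) is the largest region of convergence.

The main idea is a separation of variables. The ratio $\Lambda_T/Z$ does not depend on the last factors of $\pi$ and $\pi'$. When each has two factors, the functional equation shows that this ratio, divided by $\Gamma_T$, does not depend on the first factors either. We then evaluate it using the unramified case of [LLSS]. The use of uniqueness with vectors supported on open cells, and the Fourier argument ending §7, follow [JPSS] and [J1].

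## 2. Results used

**(R1) Continuation** ([JPSS], [CPS, §§3–4], [J1, §2], [W, Ch. 15]). We vary the twists using flat sections, whose restrictions to the standard maximal compact subgroup are fixed. The Jacquet integrals extend to entire families of nonzero functionals. The integrals $Z$ and $Z_l$ converge absolutely for large $\operatorname{Re}s$ and, for given twists, are not identically zero. After division by $\prod L(s+z_i+z'_j,\sigma_i\times\tau_j)$, they are continuous multilinear forms, entire in $(s,z,z')$.

**(R2) Functional equation** ([JPSS, Theorems 2.7 and 3.1], [J1, Theorem 2.1]; our sign convention is that of [LLSS]). Put $g^\iota={}^tg^{-1}$ and $\tilde f(g)=f(w_ng^\iota)$. Then $\tilde f$ belongs to the product of the contragredient factors in reverse order, with $\psi$ replaced by $\bar\psi$. A change of variables gives $W_{\tilde f}(g)=W_f(w_ng^\iota)$. For $m=n$,
$$Z(1-s,\tilde f,\tilde f',\hat\phi)=\omega_{\pi'}(-1)^{n-1}\gamma(s,\pi\times\pi',\psi)\,Z(s,f,f',\phi).$$
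The gamma factor is multiplicative in the factors of $\pi$ and $\pi'$.

**(R3) Uniqueness** ([JPSS, Proposition 2.10], [SZ]). Let $m=n$, and let $\pi,\pi'$ be irreducible. For $s$ outside a countable set, the continuous trilinear forms on $\pi\times\pi'\times\mathcal S(F^n)$ that transform by $|g|^{-s}$ form a space of dimension at most one. Irreducibility holds for twists outside countably many hyperplanes ([Ze], [SV]).

**(R4) Kirillov model** ([GK], [J2, Proposition 5], [K]). Let $\sigma$ be an irreducible generic representation of $G_a$. Every smooth $(N_a,\psi_a)$-equivariant function on $P_a$ with compact support modulo $N_a$ is the restriction of a Whittaker function of $\sigma$.

Some archimedean statements assume unitarity, but it is not needed. Indeed, $\sigma$ is then a quotient of a principal series $\rho\times\chi$ and has the same Whittaker functions. A Schwartz function $\alpha:F^{a-1}\to\rho$ defines a section on the open cell whose Whittaker function at $\operatorname{diag}(h,1)$ is $|h|^{1/2}W_{\hat\alpha(-e_{a-1}h)}(h)$. The assertion, with smooth dependence on parameters, follows by induction on $a$ and a partition of unity on $F^{a-1}\setminus\{0\}$.

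**(R5) Factorization** [DM]. In a smooth Fréchet representation of a Lie group $H$, every vector is a finite sum of vectors $\int_H\varphi(h)\,hv\,dh$ with $\varphi\in C_c^\infty(H)$. The nonarchimedean analogue is immediate.

**(R6) Unramified principal series** [LLSS, Proposition 1.4 and Theorem 1.6]. Let $m=n$, let all $\sigma_i,\tau_j$ be trivial characters, and assume $0<\operatorname{Re}(s+z_i+z'_j)<1$ for all $i,j$. Then, with absolute convergence on the left,
$$\int_{G_n}f(g)f'(w_ng)\phi((1,\dots,1)g)|g|^s\,dg=\prod_{i+j\le n}\gamma(s+z_i+z'_j,1,\psi)\cdot Z(s,f,f',\phi).$$

Here we have changed the base point. The one in [LLSS] consists of two flags given by matrices in $\mathrm{GL}_n(\mathbb Z)$ and the vector $e_n$. Their Lemma 1.1, applied over each $\mathbb F_p((t))$, shows that these are in general position modulo every prime. So some $\mathbb Z$-basis is adapted to both flags, in opposite orders, and has sum $e_n$. Changing to this basis introduces only values of the inducing characters at $\pm1$, and these equal 1.

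**Conventions.** Continuous multilinear forms are extended to completed projective tensor products. Holomorphic families of them remain holomorphic, by Banach–Steinhaus. In the nonarchimedean case, tensor products are algebraic.

An irreducible product of consecutive factors may be treated as a single factor. Its Jacquet integral identifies the two function models and preserves $W_f$. By Fubini it also preserves $W^T_f$, provided this converges absolutely and $T$ is admissible for the coarser blocks.

A *general point* has twists outside countably many hyperplanes, and $s$ outside a countable set depending on the twists. General points are dense. We take them to avoid all poles that occur, and to make all products of consecutive factors irreducible.

## 3. Convergence

In §§3–6 we assume $m=n$. Write $g_k$ for the rows of $g$. Give $P_T=\{g:\eta_Tg=e_n\}$ the measure $|g|^{-n}\prod_{k<n}dg_k$, and define
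$$B_T(s,f,f')=\int_{V_T\backslash P_T}W_f^T(g)W_{f'}^{T^*}(w_Tg)|g|^s\,dg.$$
For the chain we write simply $B$.

**Proposition 1.** *For large $C$, the integrals $W_f$, $W_{f'}$, $W^T_f$, $W^{T^*}_{f'}$, $\Lambda_T$ and $B_T$ converge absolutely on $\mathcal D_T(C)$. This remains true if $W_{f'}^{T^*}$ is replaced by the corresponding integral of $|f'|$. The forms $\Lambda_T$ and $B_T$ are continuous, and holomorphic in the parameters.*

*Proof.* Implied constants below are bounded by continuous seminorms of the vectors, locally uniformly in the parameters. Exponents written $O(1)$ depend only on the $\sigma_i,\tau_j$.

Use the sup norm on $\bigwedge^kF^n$ if $F$ is nonarchimedean, the Euclidean norm over $\mathbb R$, and its square over $\mathbb C$. For a set $Q$ of vertices and $k\notin Q$, put
$$[Q]=\Big\|\bigwedge_{k'\in Q}g_{k'}\Big\|,\qquad [k|Q]=[Q\cup\{k\}]/[Q].$$
Thus $[k|Q]$ is the distance from $g_k$ to the span of the rows in $Q$, and it decreases as $Q$ grows. Define

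- $H_k=[k\mid\text{ancestors of }k]$;
- $L_k=[k\mid\text{vertices opened before }k\text{ is opened}]$;
- $R_k=[k\mid\text{vertices closed after }k\text{ is closed}]$;
- $D_k=[k\mid\text{all vertices except }k\text{ and its descendants}]$.

Then $D_k\le L_k,R_k\le H_k$ and $\prod L_k=\prod R_k=|g|$.

*Step 1: a majorant.* For a total order on the vertices, let $Q_k$ be the set of predecessors of $k$. The function
$$\prod_k[k|Q_k]^{\nu_k+\#Q_k-(n-1)/2}\qquad(\nu\in\mathbb R^n)$$
is the spherical vector of the principal series for the corresponding Borel subgroup.

By the standard gauge estimates ([JPSS], [J1]), a Whittaker function of a representation $\sigma$ of $G_a$ is
$$\ll|\omega_\sigma(t_a)|\prod_{k<a}|t_k/t_{k+1}|^{-N_\sigma},$$
where $t$ is the diagonal Iwasawa component and $N_\sigma$ depends only on $\sigma$. Hence $|f|$ is dominated by a spherical vector for the usual order reversed inside each block, with $\nu_k=\operatorname{Re}z_i+O(1)$ for $k\in I_i$.

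Compare this order with the order of the opening brackets. They disagree exactly on pairs consisting of a vertex and an ancestor in a different block. Integration over $V_T\cap U$ is therefore the standard intertwining integral between the two Borel subgroups. By the Gindikin–Karpelevich formula, it converges when $\nu_{k'}>\nu_k$ for all these pairs $k<k'$, and gives a multiple of the spherical vector. Condition (2) ensures this for large $C$. The same argument applies to $W_f$ and to $f'$.

Let $y_k^-$ and $y_k^+$ be the weights of the opening and closing brackets of $k$. We obtain
$$|W_f^T(g)W_{f'}^{T^*}(w_Tg)|\,|g|^{\operatorname{Re}s}\ll\prod_kL_k^{\,y_k^++O(1)}R_k^{-y_k^-+O(1)}.\tag{3}$$

*Step 2: rapid decay.* Put $\kappa=\prod_k\max(1,D_k/H_{p(k)})$, where $H_{p(k)}$ means 1 for a root. We claim that the integrands of $\Lambda_T$ and $B_T$ satisfy (3) with an extra factor $\kappa^{-N}$, for every $N$.

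For a root $k$ we have $D_k\le\|\eta_Tg\|$. So its factor is controlled by the decay of $\phi$, or by the condition $\eta_Tg=e_n$.

Now let $k$ have parent $p$. Choose a row $\xi$ of norm $H_p$ that is congruent to $g_p$ modulo the rows of the ancestors of $p$. Choose a column $x$ of norm $1/D_k$ with $g_kx=1$, and with $g_{k'}x=0$ unless $k'$ is $k$ or a descendant of $k$. The matrix $A=x\xi$ has norm $H_p/D_k$. Moreover $1+t\,gAg^{-1}$ lies in $V_T$, and its character is $\psi(t)$. Hence
$$W_f^T(g(1+tA))=\psi(t)W_f^T(g).$$
In the nonarchimedean case, this forces $W_f^T(g)=0$ when $A$ is small. In the archimedean case, differentiate repeatedly at $t=0$ and apply Step 1 to the derivatives of $f$. This gains any power of $\|A\|$. A geometric mean over $k$ proves the claim. No cancellation in the integral of $f'$ was used.

*Step 3: comparing distances.* For a cut $c$, let $X_c$ be the set of vertices closed before it, $Y_c$ those opened after it, and $O_c$ those enclosing it. Put
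$$\theta_c=\frac{|g|\,[O_c]}{[X_c\cup O_c]\,[Y_c\cup O_c]}.$$
For any ordering of $Y_c$, with $Y_{<k}$ the predecessors of $k$,
$$\theta_c=\prod_{k\in Y_c}\frac{[k|O_c\cup X_c\cup Y_{<k}]}{[k|O_c\cup Y_{<k}]}.$$
Each factor is at most 1, and hence at least $\theta_c$. Consequently, if $k\in Y_c$ and $Q\supset O_c$, deleting $X_c$ from $Q$ multiplies $[k|Q]$ by at most $\theta_c^{-1}$. The same holds with $X_c$ and $Y_c$ interchanged.

Let $\Theta_h$ be the product of the $\theta_v$ over valleys of height less than $h$, and put $\Theta=\Theta_n$. Any vertex that is not nested with $k$ is separated from $k$ by a valley enclosed only by ancestors of $k$. Deleting such vertices one valley at a time gives $H_k\le\Theta_h^{-1}D_k$ whenever $k$ has fewer than $h$ ancestors. Since $D_k\le\kappa H_{p(k)}$, iteration gives
$$H_k\le(\kappa/\Theta_{\operatorname{ht}(c)})^n\qquad(k\in O_c).\tag{4}$$
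Put $\mu=\prod_k\min(1,H_k)$. All of $L_k,R_k,H_k$ then lie between $\mu\Theta$ and $(\kappa/\Theta)^n$.

*Step 4: integration.* Summation by parts gives $\prod_kL_k^{y_k^+}R_k^{-y_k^-}=\prod_c\Delta_c^{\delta_c}$, where
$$\Delta_c=\frac{|g|}{\prod_{X_c}L_k\prod_{Y_c}R_k}=\theta_c\prod_{O_c}\frac{L_kR_k}{H_k}\le\theta_c\Big(\frac{\kappa}{\Theta_{\operatorname{ht}(c)}}\Big)^{n^2}\prod_{O_c}\min(1,H_k).$$
The second equality uses $[X_c\cup O_c]=\prod_{X_c\cup O_c}L_k$, its mirror image, and $[O_c]=\prod_{O_c}H_k$. The inequality uses (4).

Every vertex encloses a cut of the form $()$, and such a cut is proper. So (2) implies
$$\prod_c\Delta_c^{\delta_c}\le\kappa^{n^2\sum\delta_c}(\mu\Theta)^C.$$
The integrands are therefore $\ll_N\kappa^{-N}(\mu\Theta)^{C-O(1)}$. For any prescribed $N'$ and sufficiently large $C$, this is
$$\ll|g|^n\prod_k\min(H_k,H_k^{-1})^{N'}.$$

On $V_T\backslash G_n$, each row $g_k$ is taken modulo the rows of its ancestors, and its class $\bar g_k$ has norm $H_k$. The measure $|g|^ndg$ is a constant times $\prod_k[\text{ancestors of }k]\,d\bar g_k$. This density is a monomial in the $H_k$. Integrating over descendants first proves convergence for large $N'$. For $B_T$, omit the integration over $g_n$. The uniformity of the bounds gives continuity and holomorphy. ∎

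By (R3), at a general point of $\mathcal D_T(C)$ there is a scalar $c$ with $\Lambda_T=cZ$.

## 4. Independence of the last factors

Assume $n\ge2$. For $\xi\in F^n$ with $\xi_n\ne0$, let $\epsilon(\xi)$ be the matrix with rows $\xi_n^{-1}e_1,e_2,\dots,e_{n-1},\xi$. These matrices form a subgroup of $\mathrm{SL}_n(F)$ with right Haar measure $d\xi$. For $\Phi\in\pi\hat\otimes\pi'$ and $\phi\in C_c^\infty(\{\xi_n\neq0\})$, integration along the fibres of $g\mapsto\eta_Tg$ gives
$$\Lambda_T(s,\Phi,\phi)=B_T\Big(s,\int\phi(\xi)\,\epsilon(\xi)\Phi\,d\xi\Big).$$
By (R5), for each $\Phi$ there are finitely many $\Phi_i,\phi_i$, independent of $s$ and $T$, with $B_T(s,\Phi)=\sum\Lambda_T(s,\Phi_i,\phi_i)$. For the chain, this continues $B$ meromorphically in $s$. Away from the poles of the $L$-factors it also shows that
$$\Lambda_T=cZ\quad\Longrightarrow\quad B_T=cB.\tag{5}$$

Write $\pi=\pi_0\times\sigma$, where $\sigma$ is the last factor, a representation of $G_a$. Take $f_0\in\pi_0$, a Whittaker function $W$ of $\sigma$, and $\alpha\in C_c^\infty(F^{(n-a)\times a})$. Define $f=\langle f_0,W,\alpha\rangle\in\pi$ by
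$$f\left(\begin{pmatrix}h&0\\ *&q\end{pmatrix}\begin{pmatrix}1&u\\0&1\end{pmatrix}\right)=|h|^{-a/2}|q|^{(n-a)/2}f_0(h)W(q)\alpha(u),\tag{6}$$
and by zero off this open cell. Call $f$ *special* if $W|_{P_a}$ has compact support modulo $N_a$. Define special vectors of $\pi'$ in the same way.

**Lemma 2.** *There are special $f,f'$ such that $B(s,f,f')$ is not identically zero in $s$.*

*Proof.* We have $W_f(1)=W_{f_0}(1)W(1)\int\alpha(u)\bar\psi(u_{n-a,1})\,du$, or $W_f(1)=W(1)$ if $a=n$. So we can choose special vectors with $W_f(1)W_{f'}(1)\ne0$. All $N_n$-translates of $f$ are special.

Fix $s$ with large real part, and put
$$\beta_k(f)=\int_{N_k\backslash G_k}(W_fW_{f'})(\operatorname{diag}(h,1_{n-k}))\,|h|^{s-n+k}\,dh.$$
Then $\beta_{n-1}=B$ and $\beta_0(f)=W_f(1)W_{f'}(1)$. Translate $f$ by the unipotent matrix with $x\in F^{k\times1}$ in column $k+1$. This inserts $\psi(e_khx)$ into $\beta_k$. As a function of $x$, the result is the Fourier transform of an integrable function of $e_kh$. By the gauge estimates, that function is continuous away from 0, and its value at $e_k$ is $\beta_{k-1}(f)$.

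Thus if $\beta_k$ vanishes on $N_nf$, so does $\beta_{k-1}$. Since $\beta_0(f)\ne0$, the lemma follows. ∎

**Lemma 3.** *Suppose that two pairs $(\pi,\pi')$ and $(\pi^\bullet,\pi'^\bullet)$ have the same blocks and differ only in their last factors. For $s$ outside a countable set, the following holds. If the convergence and continuity assertions of Proposition 1 hold for both pairs, and $\Lambda_T=cZ$ and $\Lambda_T=c^\bullet Z$ respectively, then $c=c^\bullet$.*

*Proof.* We have $P_T=yP_n$, where $y$ is the identity matrix with its last row replaced by $2e_n-\eta_T$. No root other than $n$ lies in the last block. Hence $y$ is block lower unipotent, and $f(yg)=f(g)$.

The set $P_T$ is stable under left multiplication by $V_T$, and $w_TP_T=P_{T^*}$. It follows that $B_T(s,f,f')$ depends only on $f|_{P_n}$ and $f'|_{P_n}$. The same holds for $B(s,f,f')$, first for large $\operatorname{Re}s$ and then by continuation.

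Choose $f,f'$ as in Lemma 2. In (6), the restriction $f|_{P_n}$ depends on $W$ only through $W|_{P_a}$. By (R4), the second pair has vectors with the same restrictions to $P_n$. Now (5) gives $cB(s,f,f')=c^\bullet B(s,f,f')$. It remains to exclude the zeros of this function and the poles of the $L$-factors. ∎

## 5. Two factors

Let $n=a+b$. Let $\pi_1,\pi'_1$ be irreducible generic representations of $G_a$, and let $\pi_2,\pi'_2$ be irreducible generic representations of $G_b$. Put
$$\pi=\pi_1\times\pi_2,\qquad\pi'=\pi'_2\times\pi'_1,\qquad M=G_a\times G_b,\qquad w=\begin{pmatrix}0&1_b\\1_a&0\end{pmatrix}.$$
Write $\gamma_{ij}=\gamma(s,\pi_i\times\pi'_j,\psi)$ and $\omega_j=\omega_{\pi'_j}(-1)$.

Regard $f$ and $f'$ as sections over the Grassmannians $\bar P_{a,b}\backslash G_n$ and $\bar P_{b,a}\backslash G_n$, where $\bar P$ denotes the block lower triangular subgroup. The map $g\mapsto(\bar P_{a,b}g,\bar P_{b,a}wg)$ identifies $M\backslash G_n$ with the open orbit in their product. Call a triple $\mathbf v=(f,f',\phi)$ *transversal* if $\operatorname{supp}f\times\operatorname{supp}f'$ lies in this orbit.

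Let $\mathbf v_g$ be the tensor product of the value of the section $f$ at $g$, the value of $f'$ at $wg$, and the translate $g\phi$. Thus
$$\mathbf v_g\in\big(\pi_1\hat\otimes\pi'_1\hat\otimes\mathcal S(F^a)\big)\hat\otimes\big(\pi_2\hat\otimes\pi'_2\hat\otimes\mathcal S(F^b)\big).$$
The two modulus characters cancel on $M$. For transversal $\mathbf v$ we can therefore define
$$\mathcal L(s,\mathbf v)=\int_{M\backslash G_n}(Z\otimes Z)(s,\mathbf v_g)\,|g|^s\,dg.$$
The integrand has compact support, so $\mathcal L$ is meromorphic in $s$ and in twists of the four representations.

It is not identically zero. Indeed, choose $s$ and $\mathbf v$ so that the integrand is nonzero at $g=1$. Then multiply $f$ and $f'$ by nonnegative bump functions with small support on the Grassmannians.

**Proposition 4.** *For transversal $\mathbf v$, we have $\mathcal L(s,\mathbf v)=\omega_2^a\,\gamma_{12}\,Z(s,\mathbf v)$.*

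*Proof.* Give each of the four representations a variable twist, which we suppress from the notation.

*Step 1: proportionality.* Let $T$ consist of two chains, of lengths $a$ and $b$. On $\mathcal D_T(C)$, Fubini gives $\mathcal L=\Lambda_T$ for transversal triples. By (R3),
$$\mathcal L(s,\mathbf v)Z(s,\mathbf v')=\mathcal L(s,\mathbf v')Z(s,\mathbf v)$$
at general points, and hence identically. Also $Z(s,\mathbf v')\not\equiv0$ if $\mathcal L(s,\mathbf v')\not\equiv0$. So there is a meromorphic function $c$ of $s$ and the twists such that $\mathcal L=cZ$ on all transversal triples.

By Lemma 3 and density, $c$ does not change when $\pi_2$ and $\pi'_1$ are replaced by other irreducible generic representations.

*Step 2: duality.* The triple $\tilde{\mathbf v}=(\tilde f,\tilde f',\hat\phi)$ is transversal for the pair $(\tilde\pi_2\times\tilde\pi_1,\ \tilde\pi'_1\times\tilde\pi'_2)$. Here $a,b$ are interchanged and $\psi$ is replaced by $\bar\psi$. Write $\mathcal L(1-s,\tilde{\mathbf v})=\tilde c\,Z(1-s,\tilde{\mathbf v})$. By Step 1, $\tilde c$ does not change when $\pi_1$ and $\pi'_2$ are replaced.

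Put $w_M=\operatorname{diag}(w_a,w_b)$, so that $w_nw=w_M$ and $ww_M=w_n$. For $q\in M$,
$$\tilde f(wqg^\iota)=f(w_Mq^\iota g),\qquad\tilde f'(qg^\iota)=f'(ww_Mq^\iota g),\qquad\hat\phi(\xi g^\iota)=|g|\,\widehat{g\phi}(\xi).$$
Thus $\tilde{\mathbf v}_{wg^\iota}$ is $|g|$ times the tensor obtained from $\mathbf v_g$ by applying the transform of (R2) to both factors and interchanging them. The substitution $g\mapsto wg^\iota$ preserves the quotient measures. So (R2) for $G_a$ and $G_b$ gives
$$\mathcal L(1-s,\tilde{\mathbf v})=\omega_1^{a-1}\omega_2^{b-1}\gamma_{11}\gamma_{22}\,\mathcal L(s,\mathbf v).$$
On the other hand, (R2) for $G_n$ gives
$$Z(1-s,\tilde{\mathbf v})=(\omega_1\omega_2)^{n-1}\gamma_{11}\gamma_{12}\gamma_{21}\gamma_{22}\,Z(s,\mathbf v).$$
Dividing, we obtain
$$\frac{c}{\omega_2^a\gamma_{12}}=\omega_1^b\gamma_{21}\,\tilde c.\tag{7}$$
The left side is independent of $(\pi_2,\pi'_1)$, and the right side is independent of $(\pi_1,\pi'_2)$. So the meromorphic function (7) is the same for all choices of the four representations.

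*Step 3: evaluation.* Take each representation to be the irreducible principal series $1\times\dots\times1$. Take $s$ near $1/2$ and the twists near 0. Since $w_n=ww_M$, the integral in (R6) for $G_n$ is an integral over $M\backslash G_n$ of the tensor product of the integrals in (R6) for $G_a$ and $G_b$.

Apply (R6) to all three. The staircase for $n$ is the disjoint union of an $a\times b$ rectangle and translates of the staircases for $a$ and $b$. The rectangle contributes $\gamma_{12}$, so $\mathcal L=\gamma_{12}Z$. As $\omega_2=1$, the function (7) equals 1. ∎

## 6. Proof of part (a)

We use induction on $n$. For $n=1$ the two integrals coincide. By Proposition 1, (R1) and convexity, it is enough to prove the identity on a dense subset of some nonempty open subset of $\mathcal D_T(C)$. In particular, we may enlarge $C$. At a general point write $\Lambda_T=cZ$. We must show that $c=\Gamma_T$.

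**Case 1: $T$ has at least two roots.** Write $T=T_1T_2$, where $T_1$ and $T_2$ have $a,b\ge1$ vertices. No block crosses the valley between them. So $\pi=\pi_1\times\pi_2$ and $\pi'=\pi'_2\times\pi'_1$, and $T_i$ is admissible for $(\pi_i,\pi'_i)$. The inequalities (2) for $T$ imply those for $T_1$ and $T_2$. Moreover,
$$V_T=V_{T_1}\times V_{T_2},\qquad w_T=w\operatorname{diag}(w_{T_1},w_{T_2}),\qquad\eta_T=(\eta_{T_1},\eta_{T_2}).$$
For transversal $\mathbf v$, Fubini, the induction hypothesis and Proposition 4 give
$$\Lambda_T(s,\mathbf v)=\int_{M\backslash G_n}(\Lambda_{T_1}\otimes\Lambda_{T_2})(s,\mathbf v_g)|g|^s\,dg=\Gamma_{T_1}\Gamma_{T_2}\,\omega_2^a\gamma_{12}\,Z(s,\mathbf v).$$
The diagram $\lambda(T)$ consists of the $a\times b$ rectangle and translates of $\lambda(T_1)$ and $\lambda(T_2)$. By multiplicativity, the scalar on the right is $\Gamma_T$. For general $s$, some transversal $\mathbf v$ has $Z(s,\mathbf v)\ne0$. Hence $c=\Gamma_T$.

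**Case 2: $T=(T_0)$ has one root, and both last factors are characters.** Write $\pi=\pi_0\times\chi$ and $\pi'=\pi'_0\times\chi'$. Then $T_0$ is admissible for $(\pi_0,\pi'_0)$ and satisfies (2), and $\Gamma_{T_0}=\Gamma_T$.

Here $P_T=P_n$ and $w_T=\operatorname{diag}(w_{T_0},1)$. The group $V_T$ is the semidirect product of $V_{T_0}$ and the last-column group $F^{n-1}$, on which $\psi_T(x)=\psi(\eta_{T_0}x)$. For $f=\langle f_0,\chi,\alpha\rangle$, formula (6) gives
$$W_f^T(\operatorname{diag}(h,1))=|h|^{1/2}\,W_{f_0}^{T_0}(h)\,\hat\alpha(-\eta_{T_0}h).$$
The same holds for $f'=\langle f'_0,\chi',\alpha'\rangle$ and $T^*$, with the opposite sign. Put $\phi_0(\xi)=\hat\alpha(-\xi)\hat\alpha'(\xi)$. The measure on $V_T\backslash P_n=V_{T_0}\backslash G_{n-1}$ is $|h|^{-1}dh$. Therefore
$$B_T(s,f,f')=\Lambda_{T_0}(s,f_0,f'_0,\phi_0),\qquad B(s,f,f')=Z(s,f_0,f'_0,\phi_0).$$
The second identity is the same calculation for the chain, continued from large $\operatorname{Re}s$. By induction, $B_T=\Gamma_TB$ on special vectors. Now (5) and Lemma 2 give $c=\Gamma_T$.

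**Case 3: $T$ has one root, and the last factors are arbitrary.** Replace each last factor by a product of unramified characters of the same total size. The last blocks do not meet $\lambda(T)$, since its $n$th row and column are empty. So $T$ remains admissible and $\Gamma_T$ is unchanged. Case 2 proves the identity for the new data.

Given parameters satisfying (2) for the new data, define parameters for the original data as follows. Let $z_r$ and $z'_{r'}$ be the twists of the first characters in the respective new products, and keep all other parameters. This sets the gaps inside the last blocks to zero and changes no other gap. So (2) still holds, and the parameters obtained fill a nonempty open set.

At general points the new products are irreducible, and we treat them as single factors. Lemma 3 then gives $c=\Gamma_T$ on a dense subset of this open set. This proves (a). ∎

## 7. Proof of part (b)

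Put $d=n-m$.

**The case $l=d-1$.** Fix an irreducible generic representation $\rho$ of $G_d$, and put $\Pi'=\pi'\times\rho|\cdot|^{z'_{r'+1}}$. The forest $T$ is admissible for $(\pi,\Pi')$, with the same factor $\Gamma_T$. By (a) and (5), $B_T=\Gamma_TB$ for this pair, away from a discrete set of $s$.

Take $f^+=\langle f',W,\alpha\rangle\in\Pi'$ as in (6). In $B_T(s,f,f^+)$ use $w_Tg\in P_{T^*}$ as the variable; this preserves the measure. The group $V_{T^*}$ is the semidirect product of $V_S\times N_d$ with its upper right $m\times d$ part. Unfold the integration of $f^+$ over that part, as Proposition 1 permits. This gives an absolutely convergent integral over $(V_S\times N_d)\backslash P_{T^*}$.

Let $\bar B\subset G_{d-1}\subset P_d$ be the lower triangular subgroup of $G_{d-1}$. Since $\eta_{T^*}=(\zeta_{d-1},0,\dots,0,1)$, almost every element of $N_d\backslash P_{T^*}$ has a unique representative
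$$g_{d-1}(h,x)\begin{pmatrix}1_m&0\\0&q\end{pmatrix}\begin{pmatrix}1_m&u\\0&1_d\end{pmatrix},\qquad q\in\bar B,\quad u\in F^{m\times d}.$$
The upper right block of this matrix is $hu$, which contributes a Jacobian $|h|^d$. So the measure is $dh\,dx\,du\,d^*q$, where $d^*q$ is a smooth positive measure independent of $T$. Formula (6) now gives
$$B_T(s,f,f^+)=\Lambda_{T,d-1}(s,f_s,f'),$$
where
$$f_s=\iint W(q)\alpha(u)|q|^{s+m/2}\,\pi\begin{pmatrix}1_m&u\\0&q\end{pmatrix}f\,du\,d^*q.$$
The integral $\Lambda_{T,d-1}(s,f_s,f')$ converges absolutely by Fubini.

For the chain, the same calculation gives $B(s,f,f^+)=Z_{d-1}(s,f_s,f')$ for large $\operatorname{Re}s$. We take $W|_{\bar B}$ compactly supported. Then $f_s$ is entire in $s$, so this identity continues meromorphically.

By (R4), $W|_{\bar B}$ can be any element of $C_c^\infty(\bar B)$. Apply (R5) to $\bar B$ and then to $F^{m\times d}$. It shows that, for each fixed $s$, the vectors $f_s$ span $\pi$. This proves convergence for all vectors, and the identity outside a discrete set of $s$. An absolutely convergent Mellin integral is holomorphic on its open strip, so the identity extends across that set.

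**Descent from $l$ to $l-1$.** Suppose that $l\ge1$ and that (1) holds for $l-1$. In $T^*$, the vertex $m+l+1$ is then an ancestor of every smaller vertex, so $\zeta_l=0$. Its children are $m+l$ and the siblings of $m+l$. With $E_{ij}$ the matrix units, put
$$u(t)=1+\sum_{k\le m}t_kE_{k,m+l+1},\qquad\bar u(\xi)=1+\sum_{k\le m}\xi_kE_{m+l,k}.$$
Let $x'$ consist of the first $l-1$ rows of $x$, and put $\xi=x_l+\zeta_{l-1}h$. Matrix multiplication gives
$$g_l(h,x)=g_{l-1}(h,x')\,\bar u(\xi),$$
$$W_f^T\big(w_T^{-1}g_l(h,x)u(t)\big)=\psi(\xi\cdot t)\,W_f^T\big(w_T^{-1}g_l(h,x)\big).$$

For $\beta\in\mathcal S(F^m)$ with $\hat\beta$ compactly supported, set
$$f_1=\int\beta(t)\,u(t)f\,dt,\qquad f_2=\int\hat\beta(\xi)\,\bar u(\xi)f\,d\xi.$$
Then
$$\Lambda_{T,l}(s,f_1,f')=\Lambda_{T,l-1}(s,f_2,f').$$
Indeed, both sides equal the absolutely convergent integral $\Lambda_{T,l}(s,f,f')$ with the bounded factor $\hat\beta(\xi)$ inserted. In particular, the right side converges absolutely.

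The same calculation for the chain, followed by continuation, gives $Z_l(s,f_1,f')=Z_{l-1}(s,f_2,f')$. By (R5), the vectors $f_2$ span $\pi$. So (b) for $l$ implies (b) for $l-1$. This completes the proof of the theorem. ∎
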